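# Global BV solutions of planar multi-phase curvature flow and absence of mass on the free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the curvature flow of a partition of the half-plane, with free boundary, has a global BV solution for every initial partition of finite perimeter, provided the surface tensions avoid an explicit null set of resonant values. We allow three phases with any tensions satisfying the strict triangle inequalities, or any number of phases with tensions of ratio less than $\sqrt2$. No convergence of energies and no density bound is assumed, and the solution is a unit density Brakke flow. Under a weaker non-resonance condition, which equal tensions satisfy, the flow carries no mass on the boundary line for almost every time.

## 1. Introduction

In multi-phase mean curvature flow, the interfaces of a partition move by their mean curvature and meet at junctions in force balance. Grains vanish and junctions collide in finite time, so a global theory requires weak solutions. Brakke flows [Br] exist for very general data [KT1], and can be coupled with the motion of the grains [ST]. They may, however, carry *hidden mass*: multiple sheets which the partition does not see, but which pull on it. The BV solutions of Luckhaus–Sturzenhecker [LS] involve the partition alone, and satisfy weak–strong uniqueness in the plane [FHLS]. Their existence is known under the assumption that the approximating scheme loses no energy in the limit [LS, LO, LSi, HL].

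This assumption can be dispensed with for mean convex sets [DL] and for almost every level set of a viscosity solution [LU]. Both results concern two phases. For more phases, BV solutions are known to exist as long as the densities stay below two [ST]. The recent unconditional convergence theorems of De Gennaro–Stuvard [DS] and Laux–Takasao [LT] give Brakke flows which may have hidden mass. Even for curves, the regularity theorem of Kim–Tonegawa [KT2] allows multiple edges and tangential branching.

A free boundary adds a second place where mass can hide, namely the boundary itself [Ed]. Scapin [Sc] constructed canonical multi-phase free boundary Brakke flows in a halfspace. He showed that they are BV solutions with no mass on the boundary for a short time, under a density bound on the initial datum. Here we obtain these two conclusions in the plane for all times and all initial data, under arithmetic conditions on the surface tensions. Write $\mathbb R^2_+=\{y>0\}$ and $H_0=\{y=0\}$.

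**Assumption 1.1.** Let $N\ge3$, let $\sigma_{ij}=\sigma_{ji}>0$ for $i\ne j$, and let $\sigma_{ii}=0$.

- (A1) Either $N=3$ and the tensions satisfy the strict triangle inequalities, or $\max_{i\ne j}\sigma_{ij}<\sqrt2\,\min_{i\ne j}\sigma_{ij}$.
- (A2) $\mathcal E_0$ is a partition of $\mathbb R^2_+$ into $N$ sets of finite perimeter in $\mathbb R^2_+$.

For distinct $i,j,l$, let $\alpha_i(j,l)$ be the angle opposite to $\sigma_{jl}$ in the triangle with sides $\sigma_{ij},\sigma_{il},\sigma_{jl}$. It is the angle by which the boundary of phase $i$ turns at a balanced junction with $j$ and $l$. Let $\Sigma$ be the set of all sums
$$\alpha_i(j_0,j_1)+\alpha_i(j_1,j_2)+\dots+\alpha_i(j_{m-1},j_m),\qquad m\ge1 .$$
Our results can be summarized as follows.

**Theorem 1.2.** *Under Assumption 1.1, suppose that $\pi\notin\Sigma$. Then there is a global free boundary BV solution starting from $\mathcal E_0$. Its interfaces form a unit density Brakke flow.*

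**Theorem 1.3.** *Under Assumption 1.1, suppose that $\pi/2\notin\Sigma$. Then there is a global canonical free boundary Brakke flow starting from $\mathcal E_0$ which has no mass on $H_0$ for almost every time. This applies in particular to equal tensions.*

Each sum above is analytic in the tensions and strictly increasing in $\sigma_{j_0j_1}$, and locally only finitely many sums are less than $2\pi$. Hence $\pi\notin\Sigma$ holds on an open subset of full measure of the tensions satisfying (A1). For $N=3$ it says that no angle of the triangle has the form $\pi/m$. Following a chain forth and back shows that $\pi\notin\Sigma$ implies $\pi/2\notin\Sigma$.

For equal tensions $\Sigma=\frac\pi3\mathbb N$, so Theorem 1.2 does not cover them. We also do not treat curved boundaries or higher dimensions.

### 1.1. Strategy of the proof and the role of resonance

We reflect across $H_0$ and use a minimizing movement scheme of the type introduced in [ATW, LS], and for partitions in [BeK]. Section 4 shows that its limits are canonical Brakke flows. For the original two-phase scheme this was proved in [DS], by a different method.

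At almost every time the limit is a network, possibly with multiple edges. A multiple edge is the limit of a thin channel of some phase, and it can end in two ways.

First, the channel may open tangentially. Formally its width is a nonnegative solution of a heat equation, so the strong maximum principle should forbid this; compare the separation function of Bamler–Kleiner [BK]. The difficulty is that the channel may be cut by junctions at a dense set of times. In Section 5 we prove a Caccioppoli inequality for the width in which all such events are paid for by the dissipation.

Second, the channel may close at a tip. Its boundary then turns by $\pi$ in an infinitesimal region. Curvature bounded in $L^2$ contributes nothing there, so the corners must supply the whole angle, and $\pi\in\Sigma$ (Section 6). This is the angle count behind the von Neumann–Mullins law [Mu]. This step fails at resonance: for equal tensions, long thin hexagons with six attached rays are stationary, and they converge to a network with a double segment.

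### 1.2. Concentration of mass on the free boundary

On the basis of planar simulations with equal tensions, it is suggested in [Sc, §1.2] that a flow may collapse onto a segment of $H_0$ and carry that segment for some time. For the flows constructed here this does not happen. A layer lying on $H_0$ would have to end by turning through $90^\circ$, while its corners turn by $60^\circ$ each. We make no claim about the different scheme used in [Sc].

## 2. Definitions, notations and main results

### 2.1. Partitions

We identify a partition $\mathcal E=(E_1,\dots,E_N)$ with its label function $e$, equal to $i$ on $E_i$. The outer normal of $E_i$ is $\nu_i$. The energy measure is
$$\mu_{\mathcal E}=\sum_{i<j}\sigma_{ij}\,\mathcal H^1\llcorner(\partial^*E_i\cap\partial^*E_j),$$
and $P(\mathcal E)$ is its total mass. By the triangle inequalities, it is lower semicontinuous under $L^1_{\rm loc}$ convergence [AB]. We normalize $\min_{i\neq j}\sigma_{ij}=1$ and set $\bar\sigma=\max\sigma_{ij}$.

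### 2.2. Canonical Brakke flows

A family of finite measures $\{\mu_t\}_{t\ge0}$ on $\mathbb R^2$ is a *Brakke flow* if the following holds. For a.e. $t$, $\mu_t$ is the weight of a rectifiable varifold, with real density, whose first variation is $-\mathbf H\mu_t$. The field $\mathbf H$ is normal and belongs to $L^2(\mu_t\,dt)$. For all $t_1<t_2$ and all test functions $\phi\ge0$,
$$\mu_t(\phi)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(-\phi|\mathbf H|^2+\nabla\phi\cdot\mathbf H+\partial_t\phi\big)\,d\mu_t\,dt .\tag{2.1}$$
The flow is *canonical*, with grains $\mathcal E(t)$, if $\mu_{\mathcal E(t)}\le\mu_t$ and, for all $i$ and all test functions $\phi$,
$$\int_{E_i(t)}\phi\,dz\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\Big(\int_{E_i(t)}\partial_t\phi\,dz+\int_{\partial^*E_i(t)}\phi\,\mathbf H\cdot\nu_i\,d\mathcal H^1\Big)dt .\tag{2.2}$$
It has *unit density* if $\mu_t=\mu_{\mathcal E(t)}$ for a.e. $t$.

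We use two standard facts. First, set $\Theta(\mu,z,r)=(4\pi r^2)^{-1/2}\int e^{-|z'-z|^2/4r^2}d\mu(z')$. Huisken's monotonicity formula [Hu] gives
$$\Theta(\mu_t,z,r)\le\Theta\big(\mu_s,z,\sqrt{r^2+t-s}\big)\qquad(s\le t).\tag{2.3}$$
Second, $\operatorname{spt}\mu_t$ is contained in the level set flow of $\operatorname{spt}\mu_s$, and level set flows of disjoint compact sets stay disjoint [Il, §10].

### 2.3. BV flows

A family $\mathcal E(t)$ is a *BV flow* if there is a normal field $v\in L^2(\mu_{\mathcal E(t)}dt)$ such that (2.2) holds with $v$ in place of $\mathbf H$ and, for a.e. $t$ and all $X\in C^1_c$,
$$\int\operatorname{div}_\tau X\,d\mu_{\mathcal E(t)}=-\int v\cdot X\,d\mu_{\mathcal E(t)},\qquad P(\mathcal E(t))+\int_0^t\!\!\int|v|^2d\mu_{\mathcal E(s)}ds\le P(\mathcal E(0)).\tag{2.4}$$
Thus every interface moves by its curvature, as in [LO, FHLS].

In the *free boundary* versions of these notions, the partitions live in $\mathbb R^2_+$, the measures live on its closure, and $X$ and $\nabla\phi$ are required to be tangent to $H_0$. A flow in $\mathbb R^2$ which is symmetric about $H_0$ gives a free boundary flow by restriction, with the mass on $H_0$ halved [Sc, §7]. We therefore extend $\mathcal E_0$ evenly and work in $\mathbb R^2$.

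### 2.4. Main results

A *flat flow* is a limit $(\mu_t,\mathcal E(t))$ of the scheme defined in Section 4. Flat flows exist for every initial datum.

**Theorem 2.1.** *Under Assumption 1.1, every flat flow is a symmetric canonical Brakke flow with $\mathcal E(0)=\mathcal E_0$ and $\mu_0=\mu_{\mathcal E_0}$. For a.e. $t$, $\operatorname{spt}\mu_t$ consists of finitely many $W^{2,2}$ curves of constant density, which meet only at their endpoints. Moreover:*

*(a) If $\pi/2\notin\Sigma$, then $\mu_t(H_0)=0$ for a.e. $t$.*

*(b) If $\pi\notin\Sigma$, then $\mathcal E(t)$ is a BV flow. There is a symmetric unit density canonical Brakke flow $\mu^*_t\le\mu_t$ with grains $\mathcal E(t)$ and $\mu_0^*=\mu_0$.*

Theorems 1.2 and 1.3 follow by restriction. The proof of (b) does not use symmetry, so (b) also holds for arbitrary finite-perimeter partitions of the whole plane. We do not prove that $\mu^*_t=\mu_t$. The difference consists of isolated closed curves, which exert no force on the grains.

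## 3. Preliminaries

### 3.1. Regular networks

A partition is a *regular network* if its interface $\Gamma$ is a locally finite union of embedded $C^{1,1}$ curves which meet only at triple junctions, with interior angles $\pi-\alpha_i(j,l)$. Its first variation is then $-\boldsymbol\kappa\mu$, where $\mu=\mu_{\mathcal E}$ and $\boldsymbol\kappa$ is the curvature vector of the edges.

**Lemma 3.1.** *There is $c_0>0$ with the following property. Let $p$ be a point of a regular network, with $r\int_{B_r(p)}|\boldsymbol\kappa|^2d\mu\le c_0$. Then $\mu(B_r(p))\ge r$. If $p$ is a junction and $v$ is a unit vector, there is a path in $\Gamma$ from $p$ to $\partial B_r(p)$ whose unit tangent satisfies $\tau\cdot v\ge c_0$.*

*Proof.* Let $2c_1=\sin(\frac12\min\alpha_i(j,l))$. At every junction some edge leaves with $\tau\cdot v\ge2c_1$. Follow it to the next junction and repeat. While $\tau\cdot v\ge c_1$, the path has length at most $r/c_1$ in the ball. So $\tau$ changes along each edge by at most $(c_0/c_1)^{1/2}$, which is less than $c_1$ if $c_0<c_1^3$. Thus $\tau\cdot v\ge c_1$ persists and the path leaves the ball. For the mass bound at other points, start along the edge through $p$ and take $v=\tau(p)$. ∎

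In particular, a network with small curvature has no junction well inside a ball in which it lies in a thin strip.

A *stack* is a finite ordered family of graphs, called *sheets*, over a common interval. Its *weight* is the sum of their tensions. The next lemma is close to results in [KT2].

**Lemma 3.2.** *Let $\mathcal E_n\to\mathcal E$ be regular networks with $P(\mathcal E_n)+\int|\boldsymbol\kappa|^2d\mu_n\le M$ and $\mu_n\rightharpoonup\mu$. Then $\mu$ has compact support, and is the weight of a rectifiable varifold with normal curvature $\mathbf H\in L^2(\mu)$. Call a point of $\operatorname{spt}\mu$ flat if $\mu$ has a line as a tangent cone there.*

*(i) The set $J$ of non-flat points is finite, and each of them is a limit of junctions of $\Gamma_n$.*

*(ii) Each flat point has a neighborhood, depending only on $\mu$ and $M$, in which $\Gamma_n$ is a stack for large $n$. Along a subsequence the sheets converge in $C^1$ and weakly in $W^{2,2}$, and their limits pass through the point.*

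*(iii) We have $\boldsymbol\kappa\mu_n\rightharpoonup\mathbf H\mu$ and $(\boldsymbol\kappa\cdot\nu_i)\mathcal H^1\llcorner\partial E_{n,i}\rightharpoonup(\mathbf H\cdot\nu_i)\mathcal H^1\llcorner\partial^*E_i$.*

*Proof.* The monotonicity formula and Lemma 3.1 give $r\le\mu_n(B_r(p))\le Cr$ for $p\in\Gamma_n$ and $r\le c_0/M$. Hence $\Gamma_n\to\operatorname{spt}\mu$ locally in Hausdorff distance, and the support is compact. Allard's compactness theorem [Si] gives the varifold. Its tangent cones are stationary and satisfy the same density bounds, so they are finite unions of rays.

Near a flat point, Lemma 3.1 excludes junctions for large $n$. Conversely, suppose that a neighborhood of a point contains no junctions along a subsequence. There $\Gamma_n$ consists of boundedly many disjoint arcs, bounded in $W^{2,2}$. Their limits cannot cross, so those through the point are tangent. This proves (ii), and shows that non-flat points are limits of junctions.

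If $z'\neq z$ is close to $z$, the support is close to a tangent cone at $z$ at scale $|z'-z|$. At a smaller scale around $z'$ it lies in a thin strip. So $z'$ is flat, and $J$ is finite.

For (iii), small neighborhoods of $J$ contribute little, by Cauchy–Schwarz. Elsewhere we pass to the limit sheet by sheet. Limit sheets have equal curvature a.e. on the set where they coincide, and there the normals $\nu_i$ add up to the jump of $\chi_{E_i}$. ∎

### 3.2. Almost minimizers

A partition is a *$\Lambda$-minimizer* if no compactly supported change $e\to e'$ lowers the energy by more than $\Lambda|\{e\ne e'\}|$.

**Lemma 3.3.** *Assume (A1), and let $\mathcal E$ be a $\Lambda$-minimizer in $\mathbb R^2$ of finite energy.*

*(i) $\mathcal E$ is a regular network with compact interface. It satisfies $|\boldsymbol\kappa|\le C\Lambda$, and its junctions are at least $c/\Lambda$ apart.*

*(ii) We have $\mu(B_r)\le C(r+\Lambda r^2)$ for all balls. If $p\in\partial E_i$ and $\Lambda r\le\bar\sigma$, then $\mu(B_r(p))\ge cr$ and $|E_i\cap B_r(p)|\ge cr^2$.*

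*(iii) Sequences of $\Lambda$-minimizers are precompact in $L^1_{\rm loc}$. The junctions of a limit are exactly the limits of junctions. Away from them the edges converge in $C^1$, with multiplicity one.*

Such results go back to [Mo, Le]. We prove this version in Appendix A.

## 4. Existence of a symmetric Brakke flow in $\mathbb R^2$

### 4.1. The construction of the approximate flow

Fix a time step $h>0$. Let $\mathcal E^0$ minimize $P(\mathcal E)+h^{-1/2}|\{e\ne e_0\}|$. Given $\mathcal E^{k-1}$, put
$$g_i(z)=\int_0^{\sqrt h}\min\{\sigma_{ij}:\operatorname{dist}(z,E_j^{k-1})\le s\}\,ds ,$$
and let $\mathcal E^k$ minimize
$$P(\mathcal E)+\frac1h\int g_{e(z)}(z)\,dz .$$
The function $g_i$ is $\bar\sigma$-Lipschitz and lies between $\min\{\operatorname{dist}(\cdot,E_i^{k-1}),\sqrt h\}$ and $\bar\sigma$ times this quantity.

Minimizers exist by the direct method. Reflecting the cheaper half of a minimizer gives a symmetric one, and we always choose symmetric minimizers. They are $\bar\sigma h^{-1/2}$-minimizers, hence regular networks $\Gamma_k$. Since each phase is symmetric, $\Gamma_k$ meets $H_0$ only orthogonally and never at a junction. For $k\ge1$, on the interface between $i$ and $j$,
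$$h\,\sigma_{ij}\,\boldsymbol\kappa\cdot\nu_i=g_i-g_j .\tag{4.1}$$

Write $\mu_k$ for the energy measure, $P_k$ for its mass, and $P_*=P(\mathcal E_0)\ge P_0$. Let $\Delta_k=\{e^k\ne e^{k-1}\}$, and define the *dissipation* $d_k=h^{-1}g_{e^k}\,dz$, with total mass $|d_k|$. Comparison with $\mathcal E^{k-1}$ gives $P_k+|d_k|\le P_{k-1}$, so $\sum_k|d_k|\le P_*$. We write $U^+$ for the $2\sqrt h$-neighborhood of a set $U$.

**Lemma 4.1.** *For $k\ge1$, Borel sets $U$ and $0<\lambda\le h^{-1/2}$,*
$$h\int_U|\boldsymbol\kappa|^2d\mu_k\le C\,d_k(U^+),\tag{4.2}$$
$$|\Delta_k\cap U|\le C\lambda h\,\mu_{k-1}(U^+)+\lambda^{-1}d_k(U).\tag{4.3}$$
*If $e'$ agrees at each point with $e^k$ or $e^{k-1}$, and $\varphi\ge0$ is bounded and Lipschitz, then*
$$\mu_k(\varphi)\le\mu_{\mathcal E'}(\varphi)+\bar\sigma\int_{\{e'\ne e^k\}}|\nabla\varphi| .\tag{4.4}$$
*For bounded Lipschitz $\varphi$ of any sign,*
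$$|(\mu_k-\mu_{k-1})(\varphi)|\le\|\varphi\|_\infty(P_{k-1}-P_k)+\bar\sigma\int_{\Delta_k}|\nabla\varphi| .\tag{4.5}$$

*Proof.* On the interface between $i$ and $j$ let $s=\max(g_i,g_j)$, so that $h|\boldsymbol\kappa|\le s$. Cover the points of $U$ where $s\in[2^{-l},2^{1-l})$ by balls of radius $c2^{-l}$, centered at such points and with bounded overlap. By Lemma 3.3(ii), each ball has mass at most $C2^{-l}$ and contains a set of area $c4^{-l}$ on which $g_{e^k}$ is comparable to $2^{-l}$. Summing over the balls and over $l$ gives (4.2).

For (4.3), the $\lambda h$-neighborhood of $\Gamma_{k-1}$ is controlled by Lemma 3.3(ii). On the rest of $\Delta_k$ we have $g_{e^k}\ge\lambda h$.

For (4.4), compare $\mathcal E^k$ with the partition equal to $e'$ on $\{\varphi>s\}$ and to $e^k$ elsewhere. Note that $g_{e'}\le g_{e^k}$, and integrate in $s$ with the coarea formula. Finally, (4.5) is (4.4) with $e'=e^{k-1}$, applied to $\|\varphi\|_\infty\pm\varphi$. ∎

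**Lemma 4.2.** *For every $\varepsilon>0$ there is $\eta>0$ with the following property. Suppose that $\Gamma_k$ has no junction in $B_{3\sqrt h}(z)$ and that $d_k(B_{3\sqrt h}(z))\le\eta\sqrt h$. Then, in $B_{\sqrt h}(z)$, $\mathcal E^{k-1}$ is obtained from $\mathcal E^k$ by replacing each arc $\gamma$ with a normal graph $\gamma-a\nu$. Writing $\boldsymbol\kappa=\kappa\nu$, we have*
$$|a|\le\varepsilon\sqrt h,\qquad|a'|\le\varepsilon,\qquad|a-h\kappa|\le\varepsilon h|\kappa| .$$

*Proof.* By (4.3) with $\lambda=(\eta/h)^{1/2}$, the two partitions differ in the large ball on an area at most $Ch\sqrt\eta$. Rescaling and Lemma 3.3(iii) give the graphs and the first two bounds. They also show that no third phase is within distance $|a|$ of $\gamma$. So $g_i-g_j$ is $\sigma_{ij}$ times the signed distance to the old arc, and (4.1) gives the last bound. ∎

### 4.2. The limit flow

For $t\in[kh,(k+1)h)$ set $\mathcal E^h(t)=\mathcal E^k$, $\mu^h_t=\mu_k$ and
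$$K_h(t)=(|d_k|+|d_{k-1}|)/h ,$$
with $d_0=d_{-1}=0$. Then $\int K_h\,dt\le2P_*$, and $\int|\boldsymbol\kappa|^2d\mu^h_t\le CK_h(t)$ for $t\ge h$. By (4.3) with $\lambda=(t-s+h)^{-1/2}$,
$$\sum_{s<kh\le t}|\Delta_k|\le CP_*\sqrt{t-s+h}.\tag{4.6}$$
By (4.5), (4.6) and Helly's theorem, there is a sequence $h\to0$ along which $\mathcal E^h(t)\to\mathcal E(t)$ and $\mu^h_t\rightharpoonup\mu_t$ for every $t$. Such a limit is a *flat flow*. Lower semicontinuity gives $\mu_{\mathcal E(t)}\le\mu_t$ and $\mu_0=\mu_{\mathcal E_0}$.

Call $t>0$ *good* if $\liminf_{h\to0}K_h(t)<\infty$. Almost every time is good, and Lemma 3.2 applies at good times.

**Proposition 4.3.** *Every flat flow is a canonical Brakke flow.*

*Proof.* Fix a small $\varepsilon$ and a smooth, compactly supported $\phi\ge0$. Let $S_k$ be the set of points $z$ at which the hypotheses of Lemma 4.2 fail. Put
$$\vartheta=\min\{\pi/2,\ \varepsilon h^{-1/2}\operatorname{dist}(\cdot,S_k)\},\qquad\psi=\cos\vartheta .$$
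Define $\mathcal E'$ from $\mathcal E^{k-1}$ by moving the arcs $\gamma-a\nu$ to $\gamma-\psi a\nu$ wherever $\psi<1$. Then $\mathcal E'$ is admissible in (4.4). On $\operatorname{spt}\phi$ it agrees with $\mathcal E^k$ outside the set $U_k$ of points of $\operatorname{spt}\phi$ within distance $3\sqrt h/\varepsilon$ of $S_k$.

The length element of $\gamma-b\nu$ is $\mathcal L(b)=((1+b\kappa)^2+b'^2)^{1/2}$. We have $0\le a\kappa\le C\varepsilon$ and, by Cauchy–Schwarz, $((\psi a)')^2\le a'^2+\vartheta'^2a^2$. Therefore
$$\mathcal L(\psi a)^2-\mathcal L(a)^2\le-2(1-\psi)a\kappa+\vartheta'^2a^2 ,$$
and so $\mathcal L(\psi a)-\mathcal L(a)\le-(1-\psi)h\kappa^2+C\varepsilon h\kappa^2$. Expanding $\phi$ and using (4.4), we obtain for $h\le\varepsilon$
$$(\mu_k-\mu_{k-1})(\phi)\le h\int(1-\psi)\big(-\phi|\boldsymbol\kappa|^2+\nabla\phi\cdot\boldsymbol\kappa\big)d\mu_k+C_\phi R_k ,\tag{4.7}$$
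where $R_k=\varepsilon(hP_*+|d_k|)+|\Delta_k\cap U_k|$. Computing the area between the arcs gives similarly
$$\Big|\int_{E^k_i}\phi-\int_{E_i^{k-1}}\phi-h\int_{\partial E_i^k}(1-\psi)\,\phi\,\boldsymbol\kappa\cdot\nu_i\,d\mathcal H^1\Big|\le C_\phi R_k .\tag{4.8}$$

We pass to the limit by the following remark. Suppose that $|X_h|\le C(1+K_h)^{1/2}$, and that $X_h(t)\to X(t)$ along every subsequence on which $K_h(t)$ is bounded. Then $\int X_h\to\int X$ on bounded intervals. Indeed, dominated convergence applies on $\{K_h\le M\}$, and the rest contributes $O(M^{-1/2})$.

By Lemma 3.3 and a covering argument, $(\mu_k+\mu_{k-1})(U_k^+)$ is at most $C_\varepsilon$ times the sum of two terms. One is $|d_k|$. The other is the $\mu_k$-measure of the $\sqrt h$-neighborhood of the junctions in a fixed compact set. By Lemma 3.2, both tend to zero along subsequences with $K_h(t)$ bounded. So the time integral of $(\mu_k+\mu_{k-1})(U_k^+)$ tends to zero. Then (4.3), with $\lambda$ large and fixed, gives $\sum_k|\Delta_k\cap U_k|\to0$ on bounded time intervals.

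The remark and Lemma 3.2(iii) now identify the limits of the linear terms in (4.7) and (4.8). For the quadratic term, apply Fatou's lemma to $\int(1-\psi)\phi|\boldsymbol\kappa|^2d\mu^h_t+\varepsilon K_h(t)$, whose lower limit is at least $\int\phi|\mathbf H|^2d\mu_t$. Summing over $k$ with the test functions $\phi(\cdot,kh)$, and letting $h\to0$ and then $\varepsilon\to0$, we get (2.1) and (2.2). ∎

## 5. Absence of branch points

At a good time, a *branch point* is a flat point near which $\operatorname{spt}\mu_t$ is not a single arc. Its *weight* is the weight of the stack in Lemma 3.2(ii).

**Proposition 5.1.** *For a.e. $t$, $\mu_t$ has no branch points.*

Throughout this section we fix a sum $Q$ of tensions and orthonormal coordinates $(x,y)$, unrelated to $H_0$.

### 5.1. Windows

Fix a small length $\ell$. A *window* is a point $w\in\ell\mathbb Z^2$. For a signed measure $m$, let
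$$\|m\|_w=\sup\{m(\varphi):\ \operatorname{spt}\varphi\subset B_{100\ell}(w),\ |\varphi|\le1,\ |\nabla\varphi|\le1/\ell\}.$$
A network is *straight* at $w$ if $\|\mu-Q\mathcal H^1\llcorner L\|_w\le\beta\ell$ for some line $L$ which meets $B_\ell(w)$ and has slope at most $2$ in absolute value. Let $\zeta\ge0$ be a standard mollifier on $\mathbb R$ at scale $\ell$, and put $\delta=\varepsilon\ell$. The constants $\beta$ and $\varepsilon$ are fixed by the next lemma.

**Lemma 5.2.** *There is $\beta>0$ such that the following holds for all sufficiently small $\varepsilon>0$. Let a regular network be straight at $w=(w_1,w_2)$, and suppose that*
$$\ell\int_{B_{\ell/\varepsilon}(w)}|\boldsymbol\kappa|^2d\mu\le\varepsilon,\qquad\Theta(\mu,w,r)\le Q+\varepsilon\quad\text{for }\varepsilon\ell\le r\le\ell/\varepsilon .\tag{5.1}$$

*(i) In the rectangle $\{|x-w_1|<5\ell,\ |y-w_2|<20\ell\}$ the network is a stack of weight $Q$. Its sheets have slopes at most $3$ and lie in $\{|y-w_2|<15\ell\}$.*

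*(ii) Let $u^+$ and $u^-$ be the top and bottom sheets, and set*
$$W=u^+-u^-,\qquad\xi=\zeta*u^+_x,\qquad Z=W/\delta+\xi^2 .$$
*Suppose that $Z\le1$ at a point $p\in B_\ell(w)$ of the top sheet. Then $B_{200\ell}(w)$ contains no junction. Moreover, there is a line $L'\ni p$ of slope at most $2$ such that $\|\mu-Q\mathcal H^1\llcorner L'\|_{w'}\le\beta\ell/2$ for all windows $w'\in B_\ell(p)$.*

*Proof.* Take $\ell=1$. If $\beta,\varepsilon\to0$, Lemma 3.1 shows that the networks converge to $L$ in $B_{99}(w)$ and have no junctions in $B_{80}(w)$. The arcs then converge in $C^1$. Their total weight tends to $Q$, and so equals $Q$ eventually, since sums of tensions form a discrete set. This proves (i) and fixes $\beta$.

For (ii), let $\varepsilon\to0$. The sheets converge to segments which do not cross and which all pass through $\lim p$. So they lie on one line $L'$, of slope at most $1$. The limit varifold is stationary in $\mathbb R^2$. It has density $Q$ at $\lim p$, and density at most $Q$ at infinity by (5.1). By the monotonicity formula it is a cone, hence equal to $Q\mathcal H^1\llcorner L'$. Lemma 3.1 excludes junctions. ∎

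We also take $\varepsilon\le\beta/C$ for a large $C=C(Q)$. From now on constants may depend on $Q$, $\beta$, $\varepsilon$ and $P_*$, but not on $\ell$ or $h$.

### 5.2. A Caccioppoli inequality for the width

Let $U$ be a ball and $2U$ the concentric ball of twice the radius. Assume that
$$\Theta(\mu_t,z,r)\le Q+\varepsilon/2\qquad\text{for }z\in2U,\quad r\le r_0,\quad t\in[t_0,t_1].\tag{5.2}$$
Fix a cutoff $\phi\in C_c^\infty(2U;[0,1])$ equal to $1$ on $U$. Let $\{\rho_w\}$ be a smooth partition of unity with $\operatorname{spt}\rho_w\subset B_\ell(w)$ and $|\nabla\rho_w|\le C/\ell$. We consider only windows with $B_\ell(w)\cap\operatorname{spt}\phi\ne\emptyset$.

By (4.4) and (4.6), for $\varphi\ge0$ and $s\le t$,
$$\mu^h_t(\varphi)\le\mu^h_s(\varphi)+C\|\nabla\varphi\|_\infty\sqrt{t-s+h}.$$
Apply this to Gaussians, with $s$ in a fine finite grid. For fixed small $\ell$ and all small $h$, it follows that the second condition in (5.1) holds at every step with $t_0\le kh\le t_1$. In particular $\mu_k(B_{200\ell}(w))\le C\ell$.

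Call $w$ *quiet* at step $k$ if $d_k(B_{2\ell/\varepsilon}(w))\le\eta_0h/\ell$. Here $\eta_0$ is so small that, by (4.2), the first condition in (5.1) follows. Let $\mathcal B_k$ be the set of windows which fail to be quiet at step $k-1$ or at step $k$. Then
$$\#\mathcal B_k\le C\ell\,(|d_k|+|d_{k-1}|)/h .\tag{5.3}$$

Let $f(s)=(1-s)_+^3$, and note that $f'^2\le Cf''$ on $[0,\infty)$. If $w$ is quiet and straight at step $k$, set
$$F_w(k)=\int(\phi^2\rho_w)(x,u^+)\,f(Z)\,dx,\qquad G_w(k)=\int(\phi^2\rho_w)(x,u^+)\,f''(Z)\,\frac{W_x^2}{\delta^2}\,dx .$$
If $w$ is quiet but not straight, set both equal to zero. Finally, let $G^h_\ell(t)=\sum_{w\notin\mathcal B_k}G_w(k)$ for $t\in[kh,(k+1)h)$.

**Lemma 5.3.** *For every compact interval $I\subset(t_0,t_1)$ and all small $\ell$,*
$$\limsup_{h\to0}\int_IG^h_\ell\,dt\le C ,$$
*with $C$ independent of $\ell$.*

*Proof.* **Step 1: two arbitrary quiet steps.** If $w$ is quiet at steps $k'$ and $k$, we claim that
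$$F_w(k)-F_w(k')\le C\|\mu_k-\mu_{k'}\|_w .\tag{5.4}$$
Since $0\le F_w\le C\ell$, we may assume that $F_w(k)>0$ and $\|\mu_k-\mu_{k'}\|_w\le\beta\ell/2$. By Lemma 5.2(ii), $w$ is then straight at both steps.

Test $\mu_k-\mu_{k'}$ with $(y-u^+_{k'}(x))_+$ times a cutoff supported in the rectangle of Lemma 5.2(i). This function vanishes on $\Gamma_{k'}$, so
$$\int_{|x-w_1|<3\ell}(u_k^+-u^+_{k'})_+\,dx\le C\ell\,\|\mu_k-\mu_{k'}\|_w .$$
The same holds with $k$ and $k'$ exchanged, and similarly for the bottom sheets. As a function of $(u^+,u^-)\in L^1$, $F_w$ has Lipschitz constant $C/\ell$. This proves (5.4).

**Step 2: the cost of the windows in $\mathcal B_k$.** Add up almost optimal test functions for the norms $\|\mu_k-\mu_{k-1}\|_w$, $w\in\mathcal B_k$. Their supports have bounded overlap. Apply (4.5) to the sum, and then (4.3) with $\lambda=1/\ell$. With (5.3) this gives
$$\sum_{w\in\mathcal B_k}\|\mu_k-\mu_{k-1}\|_w\le C\Big(P_{k-1}-P_k+\frac h\ell\,\#\mathcal B_k+|d_k|\Big)\le C\,(P_{k-1}-P_k+|d_{k-1}|).\tag{5.5}$$

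**Step 3: two consecutive quiet steps.** Let $w\notin\mathcal B_k$ and $\theta^\pm=\arctan u^\pm_x$. Let $D_w(k)$ be the derivative of $F_w$ at step $k$ in the direction $\dot u^\pm=\theta^\pm_x$, with $D_w(k)=0$ if $w$ is not straight. We claim that
$$F_w(k)-F_w(k-1)\le hD_w(k)+o(h),\tag{5.6}$$
uniformly in $k$ for fixed $\ell$.

If $F_w(k)=0$, then $D_w(k)=0$ and the claim is clear. Otherwise Lemma 5.2(ii) applies, and the dissipation in the window is $O(h)=o(\sqrt h)$. So Lemma 4.2 holds throughout $B_{150\ell}(w)$, with its error parameter tending to zero as $h\to0$. Hence $w$ is also straight at step $k-1$, and
$$u^\pm_k-u^\pm_{k-1}=h\,\theta^\pm_x\,(1+o(1)).$$
Since $\theta^\pm_x$ is bounded in $L^2$, Taylor's formula gives (5.6).

**Step 4: summation over the windows.** Put $\omega=\phi^2\sum_{w\notin\mathcal B_k}\rho_w$. Let $A\subset\Gamma_k$ be the set of points $p$ with $Z(p)<1$ which lie on the top sheet of some straight window $w\notin\mathcal B_k$ with $(\phi^2\rho_w)(p)>0$.

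By Lemma 5.2(ii), near a point of $\overline A$ all windows outside $\mathcal B_k$ whose $\rho_w$ does not vanish there are straight, and they have the same stack. So $Z$ is well defined on $A$, and $\omega f'(Z)$ vanishes at the ends of the arcs forming $A$. With $q=\zeta*\theta_x^+$, we have
$$\sum_{w\notin\mathcal B_k}D_w(k)=\int_A\Big[\omega_y\,\theta^+_xf+\omega f'\Big(\frac{(\theta^+-\theta^-)_x}{\delta}+2\xi q_x\Big)\Big]dx .$$

Write $\theta^+-\theta^-=a_0W_x$, where $\frac1{10}\le a_0\le1$. Let $b=|\theta_x^+|+\zeta*|\theta^+_x|$. On $A$ we have $|\xi|\le1$ and $|\xi_x|+|q|\le Cb$. Also $\int_Ab^2dx\le C|d_k|/h$, by (4.2). Integrate by parts, using $Z_x=W_x/\delta+2\xi\xi_x$ and Young's inequality:
$$\sum_{w\notin\mathcal B_k}D_w(k)\le-\frac1{20}\int_A\omega f''\frac{W_x^2}{\delta^2}+C\int_Ab^2+C\int_A|\nabla\omega|\Big(|f'|\frac{|W_x|}{\delta}+b\Big).$$

We have $|\nabla\omega|\le C\sqrt\omega+C\ell^{-1}\chi_{N_k}$, where $N_k=\bigcup_{w\in\mathcal B_k}B_\ell(w)$. Since $f'^2\le Cf''$, the contribution of $\sqrt\omega$ is absorbed by the negative term, up to $C(1+\int_Ab^2)$. Since $|W_x|\le6$ and $\mu_k(N_k)\le C\ell\,\#\mathcal B_k$, the contribution of $N_k$ is at most $C(\#\mathcal B_k/\ell+\int_Ab^2)$. By (5.3),
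$$h\sum_{w\notin\mathcal B_k}D_w(k)\le-c\,h\,G^h_\ell(kh)+C\,(h+|d_k|+|d_{k-1}|).\tag{5.7}$$

**Step 5: summation in time.** The set $\{K_h>\eta_0/\ell\}$ has measure at most $C\ell$. So for small $\ell$ there are steps $k_1<k_2$, with times in $(t_0,t_1)$ on either side of $I$, at which all windows are quiet.

For each $w$, list its quiet steps from $k_1$ to $k_2$. If two successive ones are adjacent, use (5.6). Otherwise $w\in\mathcal B_k$ for every transition $k-1\to k$ between them, and we use (5.4) and the triangle inequality. Summing over $w$, and using (5.5) and (5.7), we find
$$c\int_IG^h_\ell\,dt\le\sum_wF_w(k_1)+C\,(t_1-t_0+P_*)+o(1).$$
Since $\sum_wF_w(k_1)\le P_*$, the lemma follows. ∎

### 5.3. Proof of Proposition 5.1

Assume (5.2). We first show that, for a.e. $t\in(t_0,t_1)$, there is no branch point in $U$ with weight $Q$ and tangent of slope less than $1/2$.

Apply Fatou's lemma twice to Lemma 5.3. For a.e. $t$ there are a number $M$ and a sequence $\ell\to0$ such that, for each of these $\ell$,
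$$G^h_\ell(t)+K_h(t)\le M$$
along a subsequence $h\to0$. Suppose that $(x_0,y_0)$ is such a branch point at time $t$. Near it the networks are stacks of weight $Q$, with $C^{1,1/2}$ bounds depending on $M$. The width of the limit stack vanishes at $x_0$, and is positive at points $x'$ arbitrarily close to $x_0$.

Fix such an $x'$, then take $\ell$ small, and then $h$ small. All windows are quiet. If $W\le\delta$ at a point of the top sheet between $x_0$ and $x'$, then $W\le2\delta+o(\ell)$ within distance $200\ell$, because the sheets are almost straight and do not cross. Since $\varepsilon\le\beta/C$, the windows within distance $\ell$ of that point are straight. Where $W\le\delta/2$ we have $Z\le3/4$, and so $f''(Z)\ge1$. Between $x_0$ and $x'$ the width rises from $o(\delta)$ to more than $\delta/2$. By Cauchy–Schwarz,
$$M\ge G^h_\ell(t)\ge\int_{[x_0,x']\cap\{W<\delta/2\}}\frac{W_x^2}{\delta^2}\,dx\ge\frac1{5|x'-x_0|}.$$
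This is false for $x'$ close to $x_0$.

Now let $z_0$ be any branch point, of weight $Q$, at a good time $t_0$. Its tangent has slope less than $1/2$ in one of four fixed coordinate systems. Near $z_0$, $\mu_{t_0}$ is a $C^1$ stack of weight $Q$. Hence $\Theta(\mu_{t_0},z,r)\le Q+\varepsilon/2$ for $z$ near $z_0$ and small $r$. By (2.3), condition (5.2) holds for some rational ball $U\ni z_0$, some $r_0>0$ and some $t_1>t_0$.

There are countably many choices of $Q$, $U$ and the coordinates. For each choice, the union of the resulting intervals $[t_0,t_1)$ is the union of countably many of them. So the times with a branch point form a null set. ∎

## 6. The ends of multiple edges

Fix a good time $t$ without branch points, and a subsequence $\Gamma_n$ as in Lemma 3.2. Then $\operatorname{spt}\mu_t\setminus J$ is an embedded curve. Its components, the *edges*, are closed curves or arcs with endpoints in $J$. They are finite in number, by the bounds on length and curvature. After passing to a further subsequence, each edge is the limit of a fixed number of sheets and has constant density. An edge is *multiple* if this number is at least two.

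**Lemma 6.1.** *If a multiple edge has an endpoint, then $\pi\in\Sigma$. If this edge is contained in $H_0$, then $\pi/2\in\Sigma$.*

*Proof.* Let the endpoint be $0\in J$, with the edge arriving in the direction $(1,0)$. Fix a small $\varepsilon>0$. Choose $r$ so small that:

- $\int_{B_{3r}}|\boldsymbol\kappa|\,d\mu_n\le\varepsilon$ for large $n$;
- Lemma 3.1 applies on balls of radius $2r$;
- on its last passage from $\partial B_r$ to $0$, the edge has tangent within $\varepsilon$ of $(1,0)$.

We may assume that every $\Gamma_n$ is transversal to $\partial B_r$ and has no junction on it.

Two consecutive sheets cut a short arc $S_n$ from $\partial B_r$, near $(-r,0)$. Let $\Omega_n$ be the component of $B_r\setminus\Gamma_n$ adjacent to $S_n$. It belongs to a single phase $i$. For large $n$ it begins with a thin channel between the two sheets, which runs from $S_n$ to $\partial B_{r/2}$.

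We claim that $\overline{\Omega}_n\cap\partial B_r=S_n$. Suppose that $q$ is another point of this intersection. Join the midpoint of $S_n$ to $q$ by a shortest path in $\overline\Omega_n$. The disc is convex, and so are all corners of phase $i$. So the path bends only where it follows an edge of $\Gamma_n$, and its tangent varies by at most $\varepsilon$. It must traverse the channel, so its direction is within $C\varepsilon$ of $(1,0)$. Hence $|q-(r,0)|\le C\varepsilon r$.

On the other hand, there are junctions $z_n\to0$. Apply Lemma 3.1 at $z_n$ with $v=(0,\pm1)$. We obtain an arc in $\Gamma_n$ crossing $B_r$, whose endpoints satisfy $\pm y\ge c_0r/2$. For small $\varepsilon$ it separates $S_n$ from $q$. This is impossible, because $\Omega_n$ is connected and disjoint from $\Gamma_n$. The claim follows.

The outer boundary of $\Omega_n$ thus consists of $S_n$ and one simple path in $\Gamma_n$. At each end of $S_n$ it turns by $\pi/2+O(\varepsilon)$. Let $j_0,\dots,j_m$ be the phases adjacent to the path, in order. By the Gauss–Bonnet theorem,
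$$\sum_{l=1}^m\alpha_i(j_{l-1},j_l)=\pi+O(\varepsilon).$$
Since $\Sigma\cap[0,2\pi]$ is finite and $\varepsilon$ is arbitrary, $\pi\in\Sigma$.

Suppose now that the edge lies in $H_0$. Its sheets do not meet $H_0$, because $\Gamma_n$ meets $H_0$ only orthogonally. So they occur in mirror pairs, and we choose the innermost pair. Then $\Omega_n$ is symmetric. The reflection reverses the path and fixes its midpoint, which is not a junction. The sum above is therefore twice an element of $\Sigma$, and $\pi/2\in\Sigma$. ∎

## 7. Conclusions

*Proof of Theorem 2.1.* The first assertions follow from Propositions 4.3 and 5.1 and the beginning of Section 6.

**(a)** Suppose that $\mu_t(H_0)>0$ at a time as in Section 6. Then some edge is tangent to $H_0$ at a point of $H_0$. Near such a point the support is a single graph and is symmetric, so it lies in $H_0$. By connectedness the whole edge lies in $H_0$. It is multiple, since its sheets occur in mirror pairs. It has an endpoint, since the support is compact. Lemma 6.1 gives $\pi/2\in\Sigma$, a contradiction.

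**(b)** By Lemma 6.1, for a.e. $t$ every multiple edge is a closed curve, and hence a connected component of $\operatorname{spt}\mu_t$. We call these curves *rings*. On the other edges $\mu_t=\mu_{\mathcal E(t)}$. Therefore
$$\mu_t=\mu_{\mathcal E(t)}+\sum_{R\text{ ring}}c_R\,\mathcal H^1\llcorner R,\qquad c_R\ge0\text{ constant}.\tag{7.1}$$
Each term of the sum has first variation $-c_R\mathbf H\,\mathcal H^1\llcorner R$. Subtracting these gives the identity in (2.4), with $v=\mathbf H$. The inequality in (2.4) follows from (2.1) by letting $\phi\uparrow1$. Together with (2.2), this shows that $\mathcal E(t)$ is a BV flow.

It remains to remove the rings. Consider only times $t$ at which (7.1) holds and $s\mapsto\mu_s$ is continuous; these have full measure. The level set flow $R_s$ of a ring $R$ at time $t$ is a smooth curve shortening flow for $s>t$, until it shrinks to a point [La, Gr]. Call its space-time track for $s>t$ the *tube* of $R$.

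By the avoidance properties recalled in §2.2, a tube meets the space-time support of the flow in a relatively open set. This set is nonempty, by continuity at $t$. Moreover, any two tubes are either disjoint or nested. Since the support is separable, only countably many rings lie in no earlier tube, and countably many tubes cover the union of all tubes.

By (2.2), the phases do not change away from the support. So on a tube $\mu_{\mathcal E(s)}=\sigma_{ij}\mathcal H^1\llcorner R_s$, where $i$ and $j$ (possibly equal) are the phases on the two sides of $R$. This is a smooth flow, it lies below $\mu_s$, and it is isolated from the rest of the support. Replacing $\mu_s$ by $\mu_{\mathcal E(s)}$ on the tube therefore preserves (2.1) and (2.2).

Do this successively on the countably many tubes. The measures decrease, and the curvature is unchanged on what remains. By dominated convergence the limit $\mu^*_s$ is a canonical Brakke flow. It is symmetric and satisfies $\mu_0^*=\mu_0$. For a.e. $s$ every ring lies in an earlier tube, so $\mu^*_s=\mu_{\mathcal E(s)}$ by (7.1). ∎

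## Appendix A. Regularity of almost minimizing partitions

We prove Lemma 3.3. Comparison with a constant label gives the upper bound in (ii). This yields precompactness. The usual gluing along circles shows that limits are $\Lambda$-minimizers and that the energy measures converge.

**Step 1: elimination** (compare [Le]). Fix $i\ne j$, and let $D$ be the union of the other phases. Let $m(r)=|D\cap B_r|$, and let $b_i,b_j$ be the lengths in $B_r$ of the interfaces of $D$ with $E_i,E_j$. Put $s_i=\min_{l\ne i,j}\sigma_{il}$, and define $s_j$ likewise. By (A1), $\sigma_{ij}<s_i+s_j$. Relabeling $D\cap B_r$ as $i$ or as $j$ gives, for a.e. $r$,
$$s_ib_i+s_jb_j\le\sigma_{ij}\min(b_i,b_j)+Cm'+\Lambda m .$$
Hence $b_i+b_j\le C(m'+\Lambda m)$. If $\Lambda r$ is small, the isoperimetric inequality gives $m^{1/2}\le Cm'$. So $m(r)\le cr^2$ implies $m(r/2)=0$.

Where only two phases are present, the regularity theory for $\Lambda$-minimizers of perimeter applies [Ma, Part III]. The interface is a $C^{1,1}$ curve with curvature at most $C\Lambda$, and $L^1$ convergence improves to $C^1$ convergence.

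**Step 2: cones.** The first variation is bounded by $C\Lambda\mu$. By the monotonicity formula, blow-ups are minimizing cones with finitely many rays. Suppose that such a cone has at least three rays. By force balance, all its sectors have angle less than $\pi$.

A sector of phase $i$ has distinct neighbors $j$ and $l$, since otherwise we could cut off its corner. Its angle is at least $\pi-\alpha_i(j,l)$, since otherwise inserting a short edge between $j$ and $l$ would lower the energy. If $\bar\sigma<\sqrt2$, these angles exceed $\pi/2$. If $N=3$, any three consecutive ones add up to at least $2\pi$. In both cases the cone is a balanced triod.

Near a point with such a blow-up, Step 1 gives exactly three arcs in each small dyadic annulus. Their curvature is bounded, so they end at the point with the correct angles. Thus $\mathcal E$ is a regular network. Lemma 3.1 gives the lower mass bound, and hence compactness of $\Gamma$.

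**Step 3: separation of junctions.** If the separation in (i) failed, rescaling by the least distance between junctions would give, by Step 1, an entire $0$-minimizer with at least two junctions. Its blow-down is a minimizing cone. By Step 1 this cone has more than two phases, so it is a triod with phases $i,j,l$.

We claim that no other phase occurs. Only the case $\bar\sigma<\sqrt2$ needs proof, and we use a paired calibration [LM]. On a suitable large circle $\partial B$, the partition has the same trace as a balanced triod $Y$. Choose vectors $p_i,p_j,p_l$ such that $p_a-p_b=\sigma_{ab}\nu_a$ on each edge of $Y$. They form an acute triangle, with circumradius at most $\bar\sigma/\sqrt3<1$. For every other phase $a$, let $p_a$ be the circumcenter. Then $|p_a-p_b|\le\sigma_{ab}$ for all $a\neq b$, strictly if one of the other phases is involved. By the divergence theorem,
$$\mu_{\mathcal E}(B)\ge\sum_a\int_{B\cap\partial E_a}p_a\cdot\nu_a\,d\mathcal H^1=\mu_Y(B).$$
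Minimality forces equality, which proves the claim.

Every junction therefore has density equal to the density at infinity. By the monotonicity formula, the minimizer is a cone about each of its junctions, a contradiction.

**Step 4: convergence.** Step 1 gives (iii) away from the junctions of the limit. On a small circle around such a junction, the approximating networks have three arcs separating three phases. So they have a junction inside, and only one by Step 3. There is no further component inside, since a small closed curve would violate the curvature bound. This proves (iii). The volume bound in (ii) follows from this description by rescaling and compactness. ∎
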